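\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Np}{N_{\rm part}}
\newcommand{\Nc}{N_{\rm coll}}
\begin{document}

\title{Optimal bounds on the nuclear-structure dependence of global properties in O+O collisions at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The dependence of global observables in O+O collisions on the structure of $^{16}$O has so far been estimated by simulating a few model nuclei. One transport study found the central multiplicity and Bjorken energy density to be 15--20\% higher for harmonic oscillator and $\alpha$-clustered nuclei than for a Woods-Saxon nucleus. In the present work, we bound this dependence analytically for whole classes of nuclei in the Monte Carlo Glauber model. The mean yield in the (0--5)\% class is shown to have an exact local form. It follows that every many-body state has at least $8/9$ of a number of binary collisions fixed by the rms radius alone, and that this number is an upper bound under a mild shape condition. Both constants are optimal. Bounds that are optimal in the optical limit are also obtained for any concave law of particle production, and the effect of many-body correlations is bounded to all orders. In the two-component model, for a class of states that covers the shell model and tetrahedral clustering, the Bjorken energy density varies by less than 7.5\% at fixed radius and by at most 1.3\% at the measured density. The earlier comparison turns out to involve nuclei of unequal size, in one case because two oscillator parameters were interchanged.
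\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Collisions of light ions test how small a droplet of quark-gluon plasma can be. The Large Hadron Collider (LHC) delivered O+O collisions in 2025, and the charged-particle multiplicity has been measured as a function of centrality~\cite{CMS,ATLAS}. To interpret such data, one has to know how strongly they depend on the density profile of $^{16}$O and on its proposed tetrahedral $\alpha$-cluster structure.

Behera {\it et al.}~\cite{Behera} studied this question with a multi-phase transport model (AMPT) at $\sqrt{s_{\rm NN}}=7$~TeV. In the (0--5)\% class they obtained $\langle dN_{\rm ch}/d\eta\rangle=161$, 193 and 188 for Woods-Saxon, harmonic oscillator and $\alpha$-clustered nuclei, respectively. The Bjorken energy density was about 15\% higher in the last two cases. Later work points to a weaker dependence. In the survey of Loizides~\cite{Loizides}, the central number of binary collisions $\Nc$ scatters by 5\% about its average, and the number of participants $\Np$ by a few percent. Hydrodynamic multiplicities from two {\it ab initio} nuclei are nearly identical~\cite{CMS}. The cluster size has also been scanned at fixed radius in a study of flow~\cite{Menon}. Short-range correlations have been treated by cluster expansions and by simulation~\cite{Alvioli,BR,BBO}, and Ref.~\cite{BR} stresses that multiplicities are governed mainly by the one-body density.

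Each of these studies treats a finite list of nuclei, and so cannot say how large the dependence could be for a nucleus outside the list. In this work, we solve the corresponding extremal problem in the Glauber model, keeping the nucleon positions discrete and the interaction range finite. No simulation is used, and every number below is either quoted or follows from a displayed formula.

Some of the tools are classical. The parabolic minimizer of $\int f^2$ at fixed variance is due to Epanechnikov~\cite{Epa}, and the factor $8/9$ is known in optics~\cite{Bastiaans}. The power-law case of our lower bound is a moment-entropy inequality~\cite{LYZ}, and reverse inequalities related to that of Appendix~A are studied in Ref.~\cite{MT}. We also use Hoeffding's comparison theorem~\cite{Hoeffding}. To our knowledge, the local form of the central yield and the resulting bounds on collision observables are new.

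The paper is organized as follows. Section~\ref{model} defines the model and the nuclear states. Section~\ref{results} derives the bounds and compares them with Ref.~\cite{Behera}. Section~\ref{summary} gives a summary, and two appendices contain the remaining calculations.

\section{Model and Analysis Methodology}
\label{model}

\subsection{Glauber model with additive sources}

A {\it state} is any rotationally invariant probability distribution for the positions of $A=16$ nucleons. The projectile and the target are drawn independently from the same state. We write $R$ for the rms radius, $F(q)$ for the form factor and $T(s)$ for the transverse one-body density, normalized to unity. Two nucleons collide when their transverse distance is below $D$, so that $\sigma=\pi D^2$ is the inelastic cross section. At 7~TeV, $\sigma=7.09$~fm$^2$~\cite{LKE} and $D^2=2.257$~fm$^2$.

The mean yield of particles or of transverse energy is taken to be
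\begin{equation}
Y=\Big\langle\sum_{i=1}^{2A}h(n_i)\Big\rangle ,
\end{equation}
where $n_i$ is the number of collisions of nucleon $i$. The function $h$ is nondecreasing and concave, with $h(0)=0$. This covers the wounded-nucleon model~\cite{BBC}, binary scaling, and saturating laws such as $\sqrt n$. For numerical values we use the two-component model~\cite{KN},
\begin{equation}
Y=\xi\Np+\Nc ,
\label{two}
\end{equation}
for which $h(n)=\xi+n/2$ when $n\ge1$. Here and below, $\Np$ and $\Nc$ are class averages.

With $\xi=2.5$, the quantity $1.36\,Y$ reproduces the Woods-Saxon multiplicities of Ref.~\cite{Behera} within 2\% in all classes from 0 to 70\%. The ALICE centrality fit for Pb+Pb collisions corresponds to $\xi=4.0$~\cite{ALICE}. We give results for both values.

\subsection{The most central class}

Consider the class of impact parameters $b<D$, whose cross section is $\sigma$. For oxygen this is the (0--5)\% class. At 5.36~TeV, $\sigma/\sigma_{\rm OO}=5.0$--$5.2\%$~\cite{Loizides}. At 7~TeV, $D=1.50$~fm, while the Woods-Saxon class of Ref.~\cite{Behera} ends at 1.47~fm.

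In this class, the position of a projectile nucleon relative to the target center has the density
\begin{equation}
U(s)=\frac1\sigma\int_{|\bm u|<D}d^2u\;T(|\bm s-\bm u|).
\end{equation}
Let $n(\bm s)$ be the number of target nucleons within a distance $D$ of $\bm s$. Its mean is given by the {\it same} function,
\begin{equation}
\nu(s)=\langle n(\bm s)\rangle=A\sigma U(s)\le A .
\end{equation}
Since the two nuclei are independent, every state satisfies
\begin{equation}
Y=2A\int d^2s\;U(s)\,\langle h(n(\bm s))\rangle .
\label{exact}
\end{equation}
In particular, $\Nc=A\bar\nu$ with $\bar\nu=\int U\nu\,d^2s$. By Parseval's theorem,
\begin{equation}
\Nc=A^2\int_0^\infty dz\,\frac{2J_1^2(z)}{z}\,F^2(z/D),
\label{fourier}
\end{equation}
where the weight $2J_1^2(z)/z$ has unit integral.

For independent, identically distributed nucleons, $n(\bm s)$ is binomial. Equation~(\ref{exact}) is then a local functional of $\nu$,
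\begin{equation}
Y_{\rm ind}=\frac{2}{\sigma}\int d^2s\;\nu\,\varphi(\nu),
\label{local}
\end{equation}
\begin{equation}
\varphi(t)=\sum_{k=0}^A\binom Ak\Big(\frac tA\Big)^k\Big(1-\frac tA\Big)^{A-k}h(k).
\end{equation}
As a Bernstein polynomial of $h$, the function $\varphi$ is nondecreasing and concave. For $\Np$ it is $g(t)=1-(1-t/A)^A$. No optical approximation has been made.

The mean square radius of $U$ is $m=2R^2/3+D^2/2$. Our bounds are expressed through
\begin{equation}
\nu_*=\frac{A\sigma}{2\pi m}=\frac{3AD^2}{4R^2+3D^2}.
\label{nustar}
\end{equation}
The value $\nu_*=3$ corresponds to $R=2.71$~fm at 7~TeV and to $R=2.65$~fm at 5.36~TeV.

\subsection{Woods-Saxon and harmonic oscillator density profiles}

The three-parameter Woods-Saxon fit to electron scattering on $^{16}$O has $R=2.73$~fm~\cite{deVries}. The oscillator fit is
\begin{equation}
\rho(r)\propto\Big(1+\alpha\frac{r^2}{a^2}\Big)e^{-r^2/a^2},
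\label{ho}
\end{equation}
with $a=1.833$~fm and $\alpha=1.544$~\cite{deVries,Loizides}. In terms of $k=3+2/\alpha$,
\begin{equation}
F(q)=\Big(1-\frac{a^2q^2}{2k}\Big)e^{-a^2q^2/4},\quad R^2=a^2\Big(\frac32+\frac3k\Big),
\label{hoF}
\end{equation}
which gives $R=2.72$~fm. As in Ref.~\cite{Behera}, we use the fit as the nucleon density, and we call it the measured density.

\subsection{$\alpha$-clustered structure and other mean-field states}

In the cluster model, four centers lie on a randomly oriented regular tetrahedron of side $l=3.42$~fm. Their distance from the origin is $d=l\sqrt{3/8}$. Four nucleons are drawn independently around each center, with rms radius $r_\alpha=1.676$~fm~\cite{Behera}. We take Gaussian clusters, as in Ref.~\cite{Menon}. Then $R=2.68$~fm and
\begin{equation}
F(q)=j_0(qd)\,e^{-q^2r_\alpha^2/6}.
\label{tetF}
\end{equation}

More generally, we call a state {\it mean-field} if, for each value of a classical variable $\Omega$, its nucleons are either independent or described by a Slater determinant. The variable $\Omega$ may be an orientation or a shape. The definition covers the shell model, deformed nuclei and randomly oriented antisymmetrized cluster states. If $\nu_\Omega(\bm s)$ is the mean of $n(\bm s)$ at fixed $\Omega$, we measure the deformation by
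\begin{equation}
\Delta=\frac1\sigma\int d^2s\;{\rm Var}_\Omega\,\nu_\Omega(\bm s).
\end{equation}
Spherical states have $\Delta=0$. The tetrahedron above has $\Delta<1.8$ (Appendix~B).

\section{Results and Discussions}
\label{results}

\subsection{Binary collisions at fixed radius}

The radius alone cannot give a useful upper bound, because a point-like core with a faint, distant halo can have any radius. Some condition on the shape is therefore needed, and we offer two. The first is that $U$ is nonincreasing and $\ln U$ is concave as a function of $s^2$. We call this condition (S). The second uses the excess of the form factor over a Gaussian,
\begin{equation}
\delta^2=\sup_q\big[F^2(q)-e^{-q^2R^2/3}\big].
\end{equation}
When $F$ falls faster than the Gaussian up to its first zero, $\delta$ is at most the height of the secondary diffraction maxima. Appendix~B shows that $\delta^2<0.002$ for Eqs.~(\ref{hoF}) and (\ref{tetF}). For any other nucleus, $\delta$ can be read off its form factor.

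\medskip\noindent{\bf Result 1.} {\it Every state satisfies}
\begin{equation}
\Nc\ge\tfrac89A\nu_* .
\label{r1a}
\end{equation}
{\it Every state with $R^2\ge3D^2/4$ satisfies}
\begin{equation}
\Nc\le A\nu_*+A^2\delta^2 .
\label{r1b}
\end{equation}
{\it Under condition (S), $\Nc\le A\nu_*$.}
\medskip

All our lower bounds come from one inequality. Let $\Phi$ be continuously differentiable with $\Phi(0)=0$, let $\lambda$ be real, and write $x_+=\max(x,0)$. Then
\begin{equation}
\int\frac{d^2s}{A\sigma}\,\Phi(\nu)\ge\lambda-\Big[\frac1{\nu_*}\int_0^A(\lambda-\Phi'(t))_+^2\,dt\Big]^{1/2}.
\label{basic}
\end{equation}
To prove it, let $\mu(t)$ be the area of the region where $\nu>t$. Integration over these regions gives
\begin{equation}
\int\Phi(\nu)\,d^2s=\int_0^A\Phi'\mu\,dt,\qquad\int_0^A\mu\,dt=A\sigma .
\end{equation}
Among regions of area $\mu$, the centered disc has the smallest value of $\int s^2d^2s$, namely $\mu^2/2\pi$. Hence
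\begin{equation}
\int_0^A\mu^2dt\le2\pi\int s^2\nu\,d^2s=\frac{(A\sigma)^2}{\nu_*}.
\end{equation}
We also have $\int\Phi'\mu\,dt\ge\lambda A\sigma-\int(\lambda-\Phi')_+\mu\,dt$. The Cauchy-Schwarz inequality applied to the last term gives Eq.~(\ref{basic}).

For $\Phi=t^2$ the left side of Eq.~(\ref{basic}) is $\bar\nu$, and the integral on the right is at most $\lambda^3/6$. The choice $\lambda=8\nu_*/3$ gives Eq.~(\ref{r1a}).

For Eq.~(\ref{r1b}), insert $F^2\le e^{-q^2R^2/3}+\delta^2$ into Eq.~(\ref{fourier}). The Gaussian term contributes $A^2f(y)$, where $y=3D^2/2R^2\le2$ and
\begin{equation}
f(y)=\int_0^\infty dz\,\frac{2J_1^2(z)}{z}\,e^{-z^2/2y}.
\label{fdef}
\end{equation}
Appendix~A shows that $f(y)\le y/(2+y)=\nu_*/A$. It also proves the bound under condition (S).

The constants $8/9$ and 1 cannot be improved. Equality holds in Eq.~(\ref{r1a}) for $U\propto(1-s^2/s_0^2)_+$. The value $A\nu_*$ is attained both by a Gaussian $U$ and by a uniform disc. In the optical limit $D/R\to0$ we have $U\to T$, and every nonincreasing $T$ is the projection of a nucleus. Indeed, such a $T$ is a mixture of uniform discs, and a disc of radius $s_0$ is the projection of $\rho\propto(s_0^2-r^2)^{-1/2}$. At the physical range and $\nu_*=3$, a Gaussian nucleus comes within 0.7\% of $A\nu_*$.

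\subsection{Charged-particle multiplicity}

Let $\bar h$ be the piecewise linear interpolation of $h$, and let $\Phi(t)=t\varphi(t)$.

\medskip\noindent{\bf Result 2.} {\it Every state satisfies $Y\le2A\bar h(\bar\nu)$, and identically distributed independent nucleons satisfy $Y\le2A\varphi(\bar\nu)$. In both bounds, $\bar\nu$ may be replaced by its upper bound from Result~1. Every mean-field state with $\Delta=0$ satisfies}
\begin{equation}
\frac{Y}{2A}\ge\sup_\lambda\Big\{\lambda-\Big[\frac1{\nu_*}\int_0^A(\lambda-\Phi')_+^2\,dt\Big]^{1/2}\Big\}.
\label{r2}
\end{equation}
\medskip

The upper bounds follow from Jensen's inequality. Applied to $n(\bm s)$, it gives $\langle h(n)\rangle\le\bar h(\nu)$. Applied to the probability measure $U\,d^2s$ in Eqs.~(\ref{exact}) and (\ref{local}), it gives the two bounds.

For the lower bound, note that at fixed $\Omega$ the count $n(\bm s)$ is a sum of $A$ independent Bernoulli variables. This is evident for independent nucleons. For a Slater determinant, $\langle\zeta^n\rangle=\det[1-(1-\zeta)P]$, where $P$ is the $A\times A$ overlap matrix of the orbitals inside the cylinder of radius $D$ around $\bm s$. The eigenvalues of $P$ lie in $[0,1]$ and are the Bernoulli probabilities~\cite{HKPV}.

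Hoeffding's theorem states that, among such sums with a given mean, the binomial one minimizes the expectation of any concave function~\cite{Hoeffding}. Therefore
\begin{equation}
\langle h(n(\bm s))\rangle_\Omega\ge\varphi(\nu_\Omega(\bm s)).
\label{hoeff}
\end{equation}
For $\Delta=0$ this gives $Y\ge Y_{\rm ind}$, so the Pauli principle in a spherical nucleus never lowers the yield. Equation~(\ref{r2}) then follows from Eqs.~(\ref{local}) and (\ref{basic}).

As inequalities for the functional~(\ref{local}), these bounds are optimal, and so they are approached in the optical limit. Under condition (S), the upper bound $2A\varphi(\nu_*)$ is attained by the uniform disc for every $h$.

The lower bound is attained whenever $\Phi$ is strictly convex. To see this, take $\nu$ radial and nonincreasing, with $\mu\propto(\lambda-\Phi')_+$. Choose $\lambda$ so that
\begin{equation}
\frac{\big[\int_0^A(\lambda-\Phi')_+dt\big]^2}{\int_0^A(\lambda-\Phi')_+^2dt}=\nu_* .
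\end{equation}
This is possible because the ratio runs continuously from 0 to $A$, and $\nu_*<A$. Every step in the proof of Eq.~(\ref{basic}) is then an equality. In the two-component model, $\Phi''\ge1-(14/17)^{14}\xi$, so $\Phi$ is strictly convex for $\xi<15$.

The two-component model also has a simple explicit bound. Since $g(t)\ge1-e^{-t}$, we may use $\Phi=\xi t(1-e^{-t})+t^2/2$ in Eq.~(\ref{basic}). With $\lambda=\xi+L$ and $L\ge1$,
\begin{equation}
\lambda-\Phi'=L-t-\xi(t-1)e^{-t},
\end{equation}
which is negative for $t>L$. Its square, integrated over $[0,L]$, equals
\begin{equation}
\frac{L^3}{3}+2\xi\int_0^Lte^{-t}dt+\xi^2\int_0^L(t-1)^2e^{-2t}dt .
\end{equation}
The two integrals are at most 1 and $1/4$, respectively. Thus
\begin{equation}
\frac{Y_{\rm ind}}{2A}\ge\xi+L-\sqrt{\frac{L^3/3+2\xi+\xi^2/4}{\nu_*}} .
\label{floor}
\end{equation}
We use $L=5$ below.

Lower bounds on $Y$ also apply when centrality is selected by the yield itself. Among all selections with cross section $\sigma$, the events with the highest yields have the largest mean.

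The same argument applies to smooth head-on deposition proportional to $(T_AT_B)^{(1+\gamma)/2}$ with $0<\gamma\le1$. One takes $U=T$ and $\Phi=t^{1+\gamma}$, and extends the $t$ integrals to infinity. At fixed radius and under condition (S), the optimal ratio of the smallest to the largest yield is
\begin{equation}
2^\gamma\Big(\frac{1+\gamma}{1+2\gamma}\Big)^{1+\gamma}.
\end{equation}
For the exponent $\gamma=1/3$ suggested by hydrodynamic attractors~\cite{GMS}, this ratio is 0.936.

\subsection{Effect of many-body correlations}

We now fix the one-body density. By Eq.~(\ref{fourier}), no correlation can then change $\Nc$. Let $\Np^{\rm ind}$ denote the number of participants for independent nucleons with this density.

\medskip\noindent{\bf Result 3.} {\it Every mean-field state satisfies}
\begin{equation}
\Np\ge\Np^{\rm ind}-2\kappa\Delta,\quad\kappa=\Big(\frac{14}{15}\Big)^{14}<0.381 .
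\label{r3a}
\end{equation}
{\it Every state with the oscillator density~(\ref{ho}), $\alpha\ge0$ and $\nu(0)\ge1$ satisfies}
\begin{equation}
\Np\le2A-\frac{a^2}{D^2}.
\label{r3b}
\end{equation}
\medskip

To prove Eq.~(\ref{r3a}), we use the fact that $|g''|$ decreases on $[0,A]$. For $x\in[0,A]$ and $\theta\in[0,1]$, it gives $|g''(\nu+\theta(x-\nu))|\le|g''((1-\theta)\nu)|$. Taylor's formula then yields
\begin{equation}
g(x)\ge g(\nu)+g'(\nu)(x-\nu)-\frac{(x-\nu)^2}{\nu^2}\int_0^\nu t|g''(t)|\,dt .
\end{equation}
The function $t|g''(t)|$ has its maximum $\kappa$ at $t=A/(A-1)$. Setting $x=\nu_\Omega$ and averaging over $\Omega$, we obtain
\begin{equation}
\langle g(\nu_\Omega)\rangle\ge g(\nu)-\frac{\kappa}{\nu}\,{\rm Var}_\Omega\,\nu_\Omega .
\end{equation}
We insert this and Eq.~(\ref{hoeff}) into Eq.~(\ref{exact}). Since $2AU=2\nu/\sigma$, the factor $1/\nu$ cancels and Eq.~(\ref{r3a}) follows.

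To prove Eq.~(\ref{r3b}), note that the probability of $n(\bm s)=0$ is at least $(1-\nu)_+$ in any state. Appendix~B shows that $e^{x/a^2}\nu$ is nondecreasing in $x=s^2$, which means $\nu\ge-a^2\,d\nu/dx$. Hence
\begin{align}
2A-\Np&\ge\frac{2}{D^2}\int_0^\infty\nu\,(1-\nu)_+\,dx\nonumber\\
&\ge\frac{2a^2}{D^2}\int_0^1(1-t)\,dt=\frac{a^2}{D^2}.
\end{align}

A deformation as large as that of the tetrahedron can therefore remove at most 1.4 participants. For the measured density, $\nu(0)=5.3$, and no correlation of any order can raise $\Np$ above 30.52.

\subsection{Bjorken energy density}

Reference~\cite{Behera} estimates the energy density~\cite{Bjorken} with a transverse area proportional to $\Np^{2/3}$. If the transverse energy follows Eq.~(\ref{two}), then $\epsilon_{\rm Bj}$ is a fixed multiple of
\begin{equation}
E=\frac{\xi\Np+\Nc}{\Np^{2/3}} .
\end{equation}

\medskip\noindent{\bf Result 4.} {\it Every state satisfies}
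\begin{equation}
E\ge3\Big(\frac\xi2\Big)^{2/3}\Nc^{1/3}\ge3\Big(\frac\xi2\Big)^{2/3}\Big(\frac89A\nu_*\Big)^{1/3}.
\label{r4}
\end{equation}
{\it For the classes listed in Table~\ref{tab}, $Y$ and $E$ lie in the intervals given there.}
\medskip

\begin{table*}[t]
\caption{Bounds for the class $b<D$ at $\sqrt{s_{\rm NN}}=7$~TeV, with interval ends rounded outward. The multiplicity is proportional to $Y$ and the Bjorken energy density to $E$. The first two rows have $\nu_*=3$ and allow any profile with $\delta^2\le0.002$.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Class of states & $\Nc$ & $Y$ ($\xi=2.5$) & $Y$ ($\xi=4$) & $E$ ($\xi=2.5$) & $E$ ($\xi=4$)\\
\hline\hline
Fixed radius, independent identical nucleons & 42.6--48.6 & 111.6--125.8 & 152.6--172.1 & 12.16--12.98 & 16.64--17.48\\
\hline
Fixed radius, mean-field with $\Delta\le1.8$ & 42.6--48.6 & 108.2--128.6 & 147.1--176.6 & 12.16--13.05 & 16.64--17.52\\
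\hline
Measured density, mean-field with $\Delta\le1.8$ & 45.6 & 108.8--121.9 & 146.7--167.7 & 12.48--12.64 & 17.03--17.18\\
\hline
\end{tabular}
\end{table*}

Equation~(\ref{r4}) is the inequality of arithmetic and geometric means for the three numbers $\xi\Np/2$, $\xi\Np/2$ and $\Nc$, followed by Eq.~(\ref{r1a}).

For the upper limits, note that $E$ increases with $\Nc$. As a function of $\Np$ it has a single minimum, at $\Np=2\Nc/\xi$. It is therefore enough to evaluate $E$ at the largest allowed $\Nc$ and at the two ends of the allowed range of $\Np$. The inputs for the three rows are as follows.

In the first row, Result~1 gives $\Nc\le48.52$, and Result~2 gives $\Np\le2Ag(3.032)<30.9$. Equation~(\ref{floor}) gives $Y\ge111.69$ for $\xi=2.5$ and $Y\ge152.65$ for $\xi=4$. The smallest allowed $\Np$ is $(Y_{\min}-48.52)/\xi$.

In the second row, we use $\Np\le32$, and Eq.~(\ref{r3a}) lowers $Y_{\min}$ by $1.371\,\xi$.

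In the third row, $\nu_*=2.983$, and Eq.~(\ref{closed}) below gives $\Nc=45.61$. Equation~(\ref{floor}) with $\xi=4$ then implies $\Np^{\rm ind}\ge26.66$. Result~3 confines $\Np$ to the interval $[25.28,30.52]$, on which $E$ is monotonic for both values of $\xi$.

The energy density is thus fixed within a range of less than 7.5\% by the radius, and within 1.3\% by the measured density. This insensitivity has a simple cause. Correlations act only through $\Np$, and central O+O collisions lie close to the point $\Np=2\Nc/\xi$ at which $E$ is stationary.

The multiplicity is less tightly constrained. For independent nucleons its interval is about $\pm6\%$, similar to the scatter of $\Nc$ in Ref.~\cite{Loizides}. The gain is that the interval holds for every profile in the class.

\subsection{Origin of the enhancement seen in AMPT}

The (0--5)\% classes of Ref.~\cite{Behera} end at $b_c=1.47$, 1.28 and 1.30~fm for the three nuclei, so we first extend Eq.~(\ref{r1b}) to a class $b<b_c$ with $b_c\le D$. Let $W$ be $T$ averaged over a disc of radius $b_c$. Then $\Nc=A^2\sigma\int WU\,d^2s$. The Cauchy-Schwarz inequality and the proof of Eq.~(\ref{r1b}), applied to each factor, give
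\begin{equation}
\Nc\le A^2D^2\sqrt{c(b_c)\,c(D)},\quad c(r)=\frac{3}{4R^2+3r^2}+\frac{\delta^2}{r^2}.
\end{equation}

The three nuclei defined in Section~\ref{model} have $R\ge2.63$~fm, even if each sampled nucleus is shifted to its center of mass. For $R\ge2.63$~fm, $b_c\ge1.28$~fm and $\delta^2\le0.002$, we find $\Nc<52.4$. With $\xi=2.5$ and $\Np\le32$, no such state can exceed the tabulated Woods-Saxon yield ($\Np=28.00$, $\Nc=48.33$) by more than 12\%, whatever its correlations.

Reference~\cite{Behera} reports multiplicity increases of 20\% and 16\%. Its values $\Nc=63.83$ for the oscillator and $55.12$ for the cluster nucleus both violate our bound. In each case the nucleus is too small.

For the oscillator, Ref.~\cite{Behera} lists $a=1.544$~fm and $\alpha=1.833$. These are the fitted values interchanged, and they give $R=2.31$~fm instead of 2.72~fm. The consequence can be computed exactly. Inserting Eq.~(\ref{hoF}) into Eq.~(\ref{fourier}) and differentiating Eq.~(\ref{fdef}) twice, we obtain
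\begin{equation}
\frac{\Nc}{A^2}=1-e^{-y}\Big[I_0+I_1+\frac{2I_1}{k}-\frac{y(I_0-I_1)}{k^2}\Big].
\label{closed}
\end{equation}
Here $y=D^2/a^2$ is the argument of the Bessel functions. The result is $\Nc=45.6$ for the fitted parameters and 59.0 for the interchanged ones. The ratio 1.29 is close to the tabulated ratio $63.83/48.33=1.32$.

For the cluster nucleus, the size can be checked without assuming any shape. Every state obeys
\begin{equation}
\frac{\int d^2b\;b^2\Nc(b)}{\int d^2b\;\Nc(b)}=\frac43R^2+\frac{D^2}{2},
\end{equation}
because the mean squares of independent displacements add. We evaluate the left side from Table~I of Ref.~\cite{Behera}, placing each class at the midpoint of its $b^2$ interval. This is an overestimate when $\Nc(b)$ decreases with $b$. The result is $166.9/16.76=9.96$~fm$^2$, so $R\lesssim2.57$~fm, compared with the stated 2.699~fm.

We cannot tell from the published description why this nucleus is smaller. Its AMPT multiplicity also lies 7\% above the value that Eq.~(\ref{two}) gives for its tabulated geometry, and our analysis does not explain that remainder. In either case, the comparison in Ref.~\cite{Behera} does not isolate an effect of the profile shape or of clustering.

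\section{Summary}
\label{summary}

In summary, we have bounded the dependence of central O+O observables on nuclear structure over whole classes of nuclear states. The (0--5)\% class has the same cross section as a nucleon-nucleon collision, and this gives its mean yield an exact local form. The number of binary collisions is at least $8/9$ of $3A^2D^2/(4R^2+3D^2)$ for every state. It is at most this quantity, up to a small form-factor term. Bounds that are optimal in the optical limit follow for any concave production law, and the effect of correlations is bounded to all orders.

In the two-component model, and for the classes of Table~\ref{tab}, the Bjorken energy density varies by less than 7.5\% at fixed radius and by at most 1.3\% at the measured density. The 15\% effect reported earlier came from a comparison of nuclei of different sizes.

These statements concern additive sources in the most central class. They are not theorems about the full AMPT evolution or about fluctuating non-additive initial conditions, and they do not limit anisotropic flow. Within this scope, the Bjorken energy density is essentially blind to $\alpha$ clustering, and comparisons of structure models should be made at equal radius.

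\section*{Appendix A}

We first bound $f$. Weber's second exponential integral gives $f'(y)=e^{-y}I_1(y)/y$. Since $f(0)=0$,
\begin{equation}
f(y)=1-e^{-y}[I_0(y)+I_1(y)].
\end{equation}
Comparison of power series shows that $2I_1(y)/y\le e^{y^2/8}$. For $y\le2$ we also have
\begin{equation}
y-2\ln\Big(1+\frac y2\Big)=\int_0^y\frac{u\,du}{2+u}\ge\frac{y^2}{8}.
\end{equation}
Hence $f'(y)\le2/(2+y)^2$, and $f(y)\le y/(2+y)$.

Now assume condition (S). The variable $x=s^2$ has the probability density $p(x)=\pi U$, which is nonincreasing and log-concave with mean $m$. Since $\bar\nu=(A\sigma/\pi)\int p^2dx$, we must show that $m\int p^2dx\le1/2$.

Let $w=\int_x^\infty p\,dx'$, and regard $p$ as a function $H(w)$ on $(0,1)$. Then $H'=-p'/p$ is nonnegative and nonincreasing in $w$. Moreover,
\begin{equation}
\int p^2dx=\int_0^1H\,dw\equiv M,\qquad m=\int_0^1\frac{w\,dw}{H}.
\end{equation}
Because $H$ is nonnegative, nondecreasing and concave, $H/M$ is a probability mixture of the normalized functions
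\begin{equation}
H_\varepsilon(w)=\frac{\min(w,\varepsilon)}{\varepsilon(1-\varepsilon/2)},\quad0<\varepsilon\le1,
\end{equation}
and of $H_0=1$. Direct integration gives
\begin{equation}
\int_0^1\frac{w\,dw}{H_\varepsilon}=\frac12-\frac{\varepsilon(1-\varepsilon)^2}{4}\le\frac12 .
\end{equation}
The convexity of $1/H$ then implies $mM\le1/2$. Equality holds for $\varepsilon=0$, which is the uniform disc, and for $\varepsilon=1$, which is the Gaussian.

\section*{Appendix B}

{\it Form factors.} For the oscillator, put $u=a^2q^2/2k$, so that $F^2=(1-u)^2e^{-ku}$. For $u\le1$, the inequality $1-u\le e^{-u}$ shows that $F^2$ lies below the Gaussian. For $u>1$, the maximum of $F^2$ is $4e^{-k-2}/k^2$. This is below $7\times10^{-4}$ for $k\ge4$.

For the tetrahedron, the product formula for the sine gives $0\le j_0(x)\le e^{-x^2/6}$ when $x\le\pi$. For $qd=\pi(1+v)$ with $v>0$,
\begin{equation}
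F^2\le\Big(\frac{v}{1+v}\Big)^2e^{-\eta(1+v)^2},\quad\eta=\frac{\pi^2r_\alpha^2}{3d^2}=2.107 .
\end{equation}
The maximum is at $v(1+v)^2=1/\eta$ and is below $1.6\times10^{-3}$. A shift to the center of mass multiplies $\eta$ by $15/16$, and the maximum stays below $2\times10^{-3}$.

{\it Oscillator tail.} In units with $a=1$, we have $T\propto(1+\beta s^2)e^{-s^2}$ with $\beta=\alpha/(1+\alpha/2)\ge0$. The average of $e^{s^2}T(|\bm s-\bm u|)$ over the direction of $\bm u$ is proportional to
\begin{equation}
e^{-u^2}\sum_{j=0}^\infty\frac{(su)^{2j}}{(j!)^2}\Big[1+\beta\Big(u-\frac ju\Big)^2\Big].
\end{equation}
All coefficients are positive. Integration over $u<D$ shows that $e^{s^2}\nu(s)$ is nondecreasing.

{\it Deformation of the tetrahedron.} Parseval's theorem gives
\begin{equation}
\Delta=A^2\int_0^\infty dz\,\frac{2J_1^2(z)}{z}\,e^{-q^2r_\alpha^2/3}S(q),
\end{equation}
where $q=z/D$ and
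\begin{equation}
S(q)=\tfrac14[1+3j_0(ql)]-j_0^2(qd).
\end{equation}
The function $S$ is the variance over orientations of the mean of $e^{i\bm q\cdot\bm r}$ over the four centers, so $0\le S\le1$.

Below the first zero $z=3.83$ of $J_1$, the product formula gives $(2J_1/z)^2\le e^{-z^2/4}$. Beyond it, $(2J_1/z)^2<0.018$, and that region contributes less than 0.01 to $\Delta$. Put $B=r_\alpha^2/3+D^2/4=1.5005$~fm$^2$ and $Z=2d^2/B=5.846$. Termwise integration then gives
\begin{equation}
\Delta\le0.01+\frac{A^2D^2}{4B}\sum_{j\ge3}\frac{(-Z)^j}{(2j+1)!!}\Big[\frac34\Big(\frac23\Big)^j-\frac1{j+1}\Big].
\end{equation}
The terms with $j\le2$ vanish identically. The series begins
\begin{align*}
&0.05286-0.06409+0.04461-0.02275\\
&\qquad+0.00934-0.00324+0.00098-\dots
\end{align*}
Its terms alternate and decrease in size from the second onward, so the sum is below 0.0178. The prefactor is 96.3, and hence $\Delta<1.8$.

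\end{document}
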